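\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notations}[Theorem]{Notations}

\title{Kernels of Mapping Class Group Representations\\ Derived from Stated Skein Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
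\maketitle

\begin{abstract}
Korinman associated a projective representation of the mapping class group to each odd root of unity and each finite orbit of $\SL_2$ representations, hoping to obtain faithful ones. We prove that they are unfaithful, in every genus and at every such root, unless the orbit consists of central representations. For the representation that remains, we prove faithfulness on every four-holed sphere.
\end{abstract}

\noindent\textit{Key words:} mapping class groups; stated skein algebras; quantum representations; faithfulness

\section{Introduction}

Let $\Sigma_{g,1}$ be a compact connected oriented surface of genus $g\geq1$ with one boundary component. Write $\Mod$ for its mapping class group and $\cX:=\Hom(\pi_1(\Sigma_{g,1}),\SL_2)$. Fix a root of unity $A$ of odd order $N\geq3$. Using the stated skein algebra $\cS$ of $\Sigma_{g,1}$ with one boundary arc, Korinman \cite{Kor} associates to a subgroup $G\subset\Mod$ and a finite $G$-orbit $\cO\subset\cX$ a projective representation
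\[
\pi_{\cO}\colon\ G\to\PGL(W(\cO)).
\]
Its dimension is $N^{3g}|\cO|$, unless the upper left entry of the boundary holonomy vanishes. In that case the orbit is called \textit{reduced} and the dimension is $N^{3g-1}|\cO|$.

The motivation given in \cite[Section~5.3]{Kor} is the linearity problem: is one of these representations \textit{faithful modulo the center}, that is, is its kernel contained in the center of $\Mod$? That paper gives criteria ensuring that a mapping class lies outside the kernel. Our first result answers the question negatively for all but finitely many points of $\cX$. Call $\rho\in\cX$ \textit{central} if it takes values in $\{\pm1\}$.

\begin{Theorem}\label{theorem1}
Let $\cO$ be a finite $G$-orbit and $\rho\in\cO$. Suppose that one of the following holds:
\begin{enumerate}
\item[$1)$] $G$ has finite index in $\Mod$ and $\rho$ is not central,
\item[$2)$] $G$ has finite index in a non-central normal subgroup of $\Mod$, and $\rho$ sends some non-separating simple closed curve to an element of finite order different from $\pm1$.
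\end{enumerate}
Then the kernel of $\pi_{\cO}$ contains pseudo-Anosov classes and a non-abelian free group.
\end{Theorem}

The first case includes every representation of $\Mod$ attached to a reduced orbit. The second includes the representations of the Torelli group attached to non-central diagonal $\rho$ with finite image.

Let $\cC\subset\cX$ be the set of the $2^{2g}$ central representations, and let $\pi_N$ be the representation of $\Mod$ attached to this finite invariant set. On a finite index subgroup, its summands are copies of Lyubashenko's representation for the small quantum group (see \cite{BFR,Fai}; this identification is not used below). The next theorem shows that the other semisimple skein modules cannot do better than $\pi_N$.

\begin{Theorem}\label{theorem2}
Let $g\geq2$ and let $G\subset\Mod$ have finite index. Let $r$ be a finite direct sum of pairwise non-isomorphic irreducible representations of the stated, reduced stated or ordinary skein algebra of $\Sigma_{g,1}$. Let $\pi$ be a projective representation of $G$ on the same space satisfying the Egorov identity
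\[
r(\phi(x))=\pi(\phi)r(x)\pi(\phi)^{-1}.
\]
If $\pi$ is faithful modulo the center, then so is $\pi_N$.
\end{Theorem}

For $\pi_N$ itself we obtain a positive result. Unlike the criterion of \cite[Theorem~1.2]{Kor}, it requires no bound on intersection numbers in terms of $N$.

\begin{Theorem}\label{theorem3}
Let $g\geq2$ and let $\phi\in\Mod$ be supported on a disjoint union of annuli and essential four-holed spheres. If $\pi_N(\phi)=1$, then $\phi$ is central.
\end{Theorem}

These results fall short of the linearity problem. We do not decide whether $\pi_N$ is faithful modulo the center when $g\geq2$.

Let us place them among earlier works.
\begin{enumerate}
\item Dehn twists have infinite order in the non-semisimple representations of \cite{DGGPR}; see also \cite{BCGP} and the general study in \cite{MW}. Theorem~\ref{theorem1} rests on the observation that a twist has finite order on \textit{one} summand of $W(\cO)$. We pass to all summands by intersecting normal subgroups, an idea which goes back to Long \cite{Long}.
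\item Theorems~\ref{theorem2} and~\ref{theorem3} rest on a restriction theorem (Theorem~\ref{theorem_restriction}), which finds every simple skein module of a subsurface inside a fiber of $\cS$. Its proof uses the reduced trace, which was computed for unmarked surfaces by Frohman--Kania-Bartoszynska--L\^e \cite{FKL2}.
\item Martel \cite{Mar} proved faithfulness for the four-punctured sphere in the TQFT of \cite{BCGP}, using the continuous colors of the punctures. No such parameter is available in $\pi_N$. We use instead the complex hyperbolic modular groups of Falbel--Koseleff \cite{FK} and Falbel--Parker \cite{FP}. For the torus, see Kerler's decomposition, proved in \cite[Theorem~6.3.1]{CKWZ}.
\end{enumerate}

{\bf Plan of the paper.} Section~\ref{sec_skein} recalls the properties of skein algebras that we need and describes the kernels in terms of the fibers of $\cS$. Section~\ref{sec_geometric} treats subgroups of $\Mod$ and finite orbits. In Section~\ref{sec_algebraic} we study Dehn twists, prove the restriction theorem and construct a three-dimensional module. The three theorems are proved in Section~\ref{sec_kernels}.

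\section{Stated skein algebras and their fibers}\label{sec_skein}

\subsection{Basic properties}

We choose $A^{1/2}$ of order $N$ and let $\Mod$ act on the left on $\cS$ by moving stated tangles. We denote by $T_N$ the Chebyshev polynomial, defined by $T_N(z+z^{-1})=z^N+z^{-N}$, and by $t_\gamma$ the Dehn twist about a curve $\gamma$. The following facts are known; most are reviewed in \cite{Kor}.

\begin{Theorem}\label{theorem_basic}\quad
\begin{enumerate}
\item[$1.$] The algebra $\cS$ is a domain and a finite module over its center $Z$. The Chebyshev--Frobenius morphism is a $\Mod$-equivariant isomorphism from the stated skein algebra at $A^{1/2}=1$ onto $Z$. It sends a simple closed curve $\gamma$ to $T_N(\gamma)$ {\rm\cite{BW,GJS,KQ,Le}}.
\item[$2.$] A spin structure, with quadratic form $w$, identifies $Z$ with the ring of regular functions on $\cX$, in such a way that
\begin{equation}\label{eq_trace}
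T_N(\gamma)(\rho)=-(-1)^{w(\gamma)}\tr\rho(\gamma).
\end{equation}
Changing the spin structure multiplies $\rho$ by a central representation {\rm\cite{Bar,KQ}}.
\item[$3.$] The algebra $\cS$ is generated by the stated arcs $\alpha_{ij}$, $i,j=\pm$, where $\alpha$ runs over a standard system of $2g$ arcs generating $\pi_1(\Sigma_{g,1})$ {\rm\cite{KorPres}}.
\item[$4.$] Multicurves are linearly independent in $\cS$ and span the ordinary skein algebra {\rm\cite{Le}}. Their Chebyshev--Frobenius images form a basis of the conjugation invariants $Z^{\SL_2}$ {\rm\cite{PS}}. The ordinary skein algebra of any compact oriented surface is a finite module over the subalgebra generated by the $T_N(\gamma)$ {\rm\cite{FKL1}}.
\item[$5.$] Let $\fm_\rho\subset Z$ be the maximal ideal of $\rho$. If the upper left entry of the boundary holonomy is non-zero, for instance if $\rho$ is central, then $\cS/\fm_\rho\cS$ is a matrix algebra {\rm\cite{GJS}}.
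\end{enumerate}
\end{Theorem}

We fix a spin structure and let $\Mod$ act on $\cX$ by $\fm_{\phi\cdot\rho}=\phi(\fm_\rho)$. By the second item, this agrees with the usual action up to multiplication by central representations, and agrees with it exactly on a finite index subgroup. In particular $\cC$ is invariant, and the same points have finite orbit for both actions.

\subsection{Kernels of the actions on the fibers}

\begin{Definition}
For $\rho\in\cX$ and $\cO\subset\cX$, set
\[
K_\rho:=\{\phi\in\Mod \mid \phi(x)-x\in\fm_\rho\cS\text{ for all }x\in\cS\},
\qquad
K_{\cO}:=\bigcap_{\rho\in\cO}K_\rho.
\]
\end{Definition}

Thus $K_\rho$ is the kernel of the action of the stabilizer of $\rho$ on the fiber $\cS/\fm_\rho\cS$, and $\psi K_\rho\psi^{-1}=K_{\psi\cdot\rho}$.

The space $W(\cO)$ is the direct sum, over $\rho\in\cO$, of simple $\cS/\fm_\rho\cS$-modules, and $\pi_{\cO}$ satisfies the Egorov identity. By Schur's lemma, an element of $K_{\cO}\cap G$ acts by a scalar on each summand. Therefore, however the intertwiners are normalized,
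\begin{equation}\label{eq_lower}
[K_{\cO}\cap G,\,K_{\cO}\cap G]\subset\ker\pi_{\cO}.
\end{equation}
In the other direction, the central fibers are matrix algebras, so
\begin{equation}\label{eq_upper}
\ker\pi_N\subset K_{\cC}.
\end{equation}

\section{Geometric study}\label{sec_geometric}

\subsection{Full subgroups}

The group $\Mod$ acts on the sphere $\mathcal{PMF}$ of projective measured foliations of the once-punctured surface of genus $g$. The kernel of this action is the center.

\begin{Definition}
A subgroup of $\Mod$ is \textit{full} if the fixed points of its pseudo-Anosov elements are dense in $\mathcal{PMF}$.
\end{Definition}

The group $\Mod$ is full, and so is a finite index subgroup of a full subgroup. A full subgroup contains two independent pseudo-Anosov classes, hence a non-abelian free group. The next lemma is standard \cite{Iva,Long}.

\begin{Lemma}\label{lemma_full}\quad
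\begin{enumerate}
\item[$1.$] A non-central subgroup $K$ normalized by a full subgroup $G$ is full.
\item[$2.$] If two full subgroups $K_1$, $K_2$ normalize each other, then $[K_1,K_2]$ and $K_1\cap K_2$ are full.
\end{enumerate}
\end{Lemma}

\begin{proof}
We work modulo the center. An element commuting with a full subgroup fixes a dense subset of $\mathcal{PMF}$, so it is trivial.

If $K$ were finite, it would commute with a finite index subgroup of $G$, so $K$ is infinite. If it were reducible, its canonical reduction system would be a non-empty multicurve preserved by $G$, which is impossible. Hence $K$ contains a pseudo-Anosov class $f$ \cite{Iva}. For a pseudo-Anosov $h\in G$, the fixed points of the elements $h^nfh^{-n}\in K$, $n\in\mathbb Z$, accumulate at both fixed points of $h$. So $K$ is full.

The group $[K_1,K_2]$ is non-trivial by the first paragraph. It is normalized by $K_1$, hence full, and it lies in $K_1\cap K_2$.
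\end{proof}

\begin{Lemma}\label{lemma_orbit}
Let $H\subset\Mod$ be full and let $\cO\subset\cX$ be a finite $H$-invariant set. If $K_\rho\cap H$ is non-central for each $\rho\in\cO$, then $K_{\cO}\cap H$ is full.
\end{Lemma}

\begin{proof}
Let $H_0\subset H$ be the finite index subgroup fixing $\cO$ pointwise. It normalizes $K_\rho\cap H$, which is therefore full. So the groups $K_\rho\cap H_0$ are finitely many full normal subgroups of $H_0$. Their intersection is full by Lemma~\ref{lemma_full}.
\end{proof}

\subsection{Finite orbits}

\begin{Lemma}\label{lemma_finite}
If $\rho$ is not central and has a finite $\Mod$-orbit, then it sends some non-separating simple closed curve to an element of finite order different from $\pm1$.
\end{Lemma}

\begin{proof}
Some standard generator $a$ of $\pi_1(\Sigma_{g,1})$ satisfies $\rho(a)\neq\pm1$. Let $b$ be the other generator of the same handle. For some $m\geq1$, the class $t_a^m$ fixes $\rho$ for the usual action. It multiplies $b$ by $a^{\pm m}$, so $\rho(a)^m=1$.
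\end{proof}

\section{Algebraic study}\label{sec_algebraic}

\subsection{Dehn twists}

\begin{Proposition}\label{prop_twist}
Let $\gamma$ be a non-separating simple closed curve and write $T_N(\gamma)(\rho)=\lambda+\lambda^{-1}$. If $\lambda\neq\pm1$ and $\lambda^d=1$, then $t_\gamma^{Nd}\in K_\rho$.
\end{Proposition}

\begin{proof}
Choose the generating arcs so that one of them, $\alpha$, meets $\gamma$ once and the others are disjoint from $\gamma$. Resolving the crossing gives
\[
\gamma\,\alpha_{ij}=A\,t(\alpha_{ij})+A^{-1}t^{-1}(\alpha_{ij}),
\]
where $t$ is $t_\gamma$ or its inverse. Let $E\subset\cS$ be the span of the $t^k(\alpha_{ij})$, $k\in\mathbb Z$. Since $t$ fixes $\gamma$, left multiplication by $\gamma$ preserves $E$ and equals $At+(At)^{-1}$ on it. As $A^N=1$, multiplication by $T_N(\gamma)$ equals $t^N+t^{-N}$ on $E$. Hence
\[
\big(t^N-\lambda\big)\big(t^N-\lambda^{-1}\big)E
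=\big(T_N(\gamma)-\lambda-\lambda^{-1}\big)E\subset\fm_\rho\cS.
\]
The numbers $\lambda$ and $\lambda^{-1}$ are distinct $d$-th roots of unity, so $(X^N-\lambda)(X^N-\lambda^{-1})$ divides $X^{Nd}-1$. Since $E$ is $t$-stable, we get $(t^{Nd}-1)E\subset\fm_\rho\cS$.

The remaining generators are fixed by $t$. So, if $p\colon\cS\to\cS/\fm_\rho\cS$ is the projection, the algebra morphisms $p$ and $p\circ t^{Nd}$ agree on generators and are equal.
\end{proof}

\subsection{Restriction to subsurfaces}

\begin{Notations}
Let $Y\subset\Sigma_{g,1}$ be a compact connected subsurface, possibly $\Sigma_{g,1}$ itself. We assume that it is \textit{essential}: no component of $\partial Y$ bounds a disc. Let $\cS(Y)\subset\cS$ be the subalgebra spanned by the multicurves in $Y$. Let $Z(Y)\subset Z$ be the subalgebra generated by the $T_N(\gamma)$ for $\gamma\subset Y$.
\end{Notations}

\begin{Lemma}\label{lemma_closed}
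The ring $Z(Y)$ is integrally closed in $Z$.
\end{Lemma}

\begin{proof}
Let $f\in Z$ be integral over $Z(Y)$. Since $Z$ is a domain, $f$ has a finite orbit under any group of automorphisms of $Z$ fixing $Z(Y)$ pointwise. Applied to the connected group $\SL_2$, this gives $f\in Z^{\SL_2}$, so we may expand $f$ in the basis of multicurves.

Apply it next to $t_\mu$, where $\mu$ is a simple closed curve disjoint from the interior of $Y$. This twist permutes the basis. Every multicurve occurring in $f$ thus has a finite $t_\mu$-orbit, so it can be isotoped off $\mu$. As this holds for all $\mu$, each of its components is isotopic into $Y$ or to the boundary curve $\gamma_\partial$. Hence $f\in Z(Y)[T_N(\gamma_\partial)]$.

The latter ring is either $Z(Y)$ or a polynomial ring in one variable over the domain $Z(Y)$. In both cases $f\in Z(Y)$.
\end{proof}

\begin{Theorem}\label{theorem_restriction}
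Let $\rho\in\cX$ and let $r\colon\cS(Y)\to\End(W)$ be an irreducible representation on which $Z(Y)$ acts by evaluation at $\rho$. Then $r$ vanishes on $\cS(Y)\cap\fm_\rho\cS$. In particular, if $\phi\in K_\rho$ preserves $Y$, then $r\circ\phi=r$.
\end{Theorem}

\begin{proof}
Over an algebraic closure of the fraction field of $Z$, the algebra $\cS$ becomes a matrix algebra, of size $D$ say. Let $\operatorname{Tr}$ be the matrix trace restricted to $\cS$. It is $Z$-linear, and it takes values in $Z$ because $Z$ is normal and $\cS$ is finite over $Z$.

An element $x\in\cS(Y)$ is integral over $Z(Y)$ by Theorem~\ref{theorem_basic}. So are its eigenvalues, and hence so is its trace. Lemma~\ref{lemma_closed} gives $\operatorname{Tr}(\cS(Y))\subset Z(Y)$.

Let $x\in\cS(Y)\cap\fm_\rho\cS$. Then $\operatorname{Tr}(x^k)\in Z(Y)\cap\fm_\rho$ for every $k\geq1$. By Newton's identities, the non-leading coefficients of the characteristic polynomial of $x$ lie in $Z(Y)\cap\fm_\rho$, so $r$ kills them. The Cayley--Hamilton identity now gives $r(x)^D=0$.

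Thus $r(\cS(Y)\cap\fm_\rho\cS)$ is a two-sided ideal of $r(\cS(Y))=\End(W)$ consisting of nilpotent elements, and it is zero. For the last assertion, apply this to $\phi(x)-x$.
\end{proof}

\subsection{A three-dimensional module for the four-holed sphere}

We use the following result. A \textit{reflection in a point} of the complex hyperbolic plane is an isometry which fixes this point and has derivative $-1$ there.

\begin{Theorem}[Falbel--Koseleff \cite{FK}, Falbel--Parker \cite{FP}]\label{theorem_FK}
Consider a homomorphism $\operatorname{PSL}_2(\mathbb Z)=\mathbb Z/2*\mathbb Z/3\to\operatorname{PU}(2,1)$. Suppose that the generator of order two is sent to a reflection in a point, the generator of order three to an elliptic element with distinct eigenvalues, and their product to a parabolic element. Then the homomorphism is injective and has discrete image.
\end{Theorem}

View the four-holed sphere $\Sigma_{0,4}$ as a disc with three holes. The braid group $B_3=\langle\sigma_1,\sigma_2\rangle$ acts on its ordinary skein algebra, and the quotient of $B_3$ by its center is $\operatorname{PSL}_2(\mathbb Z)$.

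\begin{Proposition}\label{prop_module}
There exist a three-dimensional irreducible representation $r$ of the skein algebra of $\Sigma_{0,4}$ and a representation $\beta$ of $B_3$ on the same space such that
\begin{enumerate}
\item[$1)$] $r(b(x))=\beta(b)r(x)\beta(b)^{-1}$ for all $b\in B_3$ and all $x$,
\item[$2)$] the four boundary curves act by the same scalar, and $r(T_N(\gamma))=-2$ for every simple closed curve $\gamma$,
\item[$3)$] $\beta(b)$ is a scalar only if $b$ is central.
\end{enumerate}
\end{Proposition}

\begin{proof}
\textit{Construction.} Put $q:=A^2$. Let $M_u$ be the Verma module of $U_q\mathfrak{sl}_2$ generated by a vector $v$ with $Ev=0$ and $Kv=uv$, graded by $\deg F^kv=k$. Let $W(u)$ be the kernel of $E$ on the degree two part of $M_u^{\otimes3}$. If $u^2\neq1,q^2$, then $EFv$ and $EF^2v$ are non-zero. It follows that $E$ maps the six-dimensional degree two part onto the three-dimensional degree one part. So the $W(u)$ form a vector bundle of rank three near $u=A$.

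The skein algebra acts on $W(u)$: the curve surrounding a set of consecutive holes acts by minus the Casimir element
\[
\big(q-q^{-1}\big)^2FE+qK+q^{-1}K^{-1}
\]
on the corresponding factors. The $R$-matrix gives a representation $\beta$ satisfying the first property \cite{AW}. Only its terms of degree at most two intervene, and they are defined because $q+q^{-1}\neq0$.

The three inner boundary curves act by $-(uq+u^{-1}q^{-1})$, and the outer one acts by $-(u^3q^{-3}+u^{-3}q^3)$. Let $x$ be the curve around the first two holes. For generic $u$, the decomposition of $M_u\otimes M_u$ in degrees at most two diagonalizes $x$ and $\sigma_1$ simultaneously. After rescaling $\beta$, the eigenvalues are
\[
\mu_j=-\big(u^2q^{1-2j}+u^{-2}q^{2j-1}\big),
\qquad
\lambda_j=(-1)^ju^{-2j}q^{j(j-1)},
\qquad j=0,1,2.
\]
We take $u=A$. Then all four boundary curves act by $-(A^3+A^{-3})$, and
\[
(\lambda_0,\lambda_1,\lambda_2)=(1,\omega,1),\qquad\omega:=-q^{-1}.
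\]
Note that $\omega$ is a primitive $2N$-th root of unity.

\textit{Identification of $\beta$.} For generic $q$ and $u$, the representation $\beta$ is irreducible \cite{JK}. By Tuba--Wenzl \cite{TW}, it is then equivalent to an explicit normal form depending only on the $\lambda_j$. This normal form is irreducible whenever $\lambda_i^2+\lambda_j\lambda_k\neq0$ for all distinct $i$, $j$, $k$. Equality of characters persists under specialization, and here $1+\omega$ and $1+\omega^2$ are non-zero. So at $u=A$ the representation $\beta$ is irreducible and equivalent to the normal form
\[
\beta(\sigma_1)=\begin{pmatrix}1&c&\omega\\0&\omega&\omega\\0&0&1\end{pmatrix},
\qquad
\beta(\sigma_2)=\begin{pmatrix}1&0&0\\-\omega&\omega&0\\\omega&-c&1\end{pmatrix},
\qquad c:=\omega+\omega^{-1}.
\]

\textit{Irreducibility of $r$.} For generic $u$ we have $\beta(\sigma_1)=P_u(r(x))$, where $P_u$ is the quadratic polynomial with $P_u(\mu_j)=\lambda_j$. At $u=A$, the eigenvalue $\mu_1$ differs from the other two. The difference
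\[
\mu_2-\mu_0=\big(q^2-q^{-2}\big)\big(u^2q^{-1}-u^{-2}q\big)
\]
has a simple zero there, and $\lambda_2-\lambda_0$ vanishes too. By Newton's interpolation formula, $P_u$ is therefore regular at $u=A$. So $\beta(\sigma_1)$ lies in the image of $r$, and similarly so does $\beta(\sigma_2)$. Hence $r$ is irreducible.

Each central element $T_N(\gamma)$ now acts by a scalar. Every non-peripheral essential curve is a $B_3$-translate of $x$. So the eigenvalues of every curve have the form $-(z+z^{-1})$ with $z$ a power of $A$, and this scalar is $-2$.

\textit{Faithfulness.} The third property is invariant under Galois conjugation, so we may suppose that $\omega=e^{i\pi/N}$. Then $c>0$. A direct computation shows that both matrices preserve the Hermitian form
\[
Q(z)=\operatorname{Re}(z_1\bar z_3)-\tfrac c2|z_2|^2,
\]
whose positive lines form a complex hyperbolic plane, and that
\[
\beta(\sigma_1\sigma_2\sigma_1)=\omega\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}.
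\]
This is the reflection in the point $[1:0:1]$. The matrix $\beta(\sigma_1\sigma_2)$ has scalar cube and trace zero, so it is elliptic with distinct eigenvalues. Finally $\beta(\sigma_1)-1$ has rank two, since $c\omega-\omega(\omega-1)=1+\omega\neq0$. So $\beta(\sigma_1)$ is not diagonalizable and is parabolic. We conclude by applying Theorem~\ref{theorem_FK} to the generators $(\sigma_1\sigma_2)^{-1}$ and $\sigma_1\sigma_2\sigma_1$, whose product is $\sigma_1$.
\end{proof}

\section{Kernels of the representations}\label{sec_kernels}

\subsection{Non-central orbits}

\begin{proof}[Proof of Theorem~\ref{theorem1}]
By Lemma~\ref{lemma_finite}, the first case is contained in the second. Let $H$ be the non-central normal subgroup containing $G$ with finite index. It is full by Lemma~\ref{lemma_full}. The orbit $H\cdot\rho$ is finite, so the stabilizer of $\rho$ in $H$ contains a pseudo-Anosov class $h$.

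By \eqref{eq_trace} and Proposition~\ref{prop_twist}, there are a non-separating curve $\gamma$ and an integer $m\geq1$ with $t_\gamma^m\in K_\rho$. The commutator
\[
[t_\gamma^m,h]=t_\gamma^m\,t_{h(\gamma)}^{-m}
\]
lies in $K_\rho\cap H$, and it is not central because $h(\gamma)\neq\gamma$. By conjugation, $K_{\rho'}\cap H$ is non-central for every $\rho'\in H\cdot\rho$.

Lemma~\ref{lemma_orbit} shows that $K_{H\cdot\rho}\cap H$ is full, hence so is $K_{\cO}\cap G$. Its commutator subgroup is full by Lemma~\ref{lemma_full} and lies in $\ker\pi_{\cO}$ by \eqref{eq_lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem2}]
We first find, for each irreducible summand $r_i$ of $r$, a point $\rho_i\in\cX$ with finite $\Mod$-orbit such that
\begin{equation}\label{eq_summand}
r_i\circ\phi=r_i\qquad\text{for all }\phi\in K_{\rho_i}.
\end{equation}
The group $G$ permutes the isomorphism classes of the $r_i$. In the stated and reduced cases we can therefore take for $\rho_i$ the character of $Z$ defined by $r_i$.

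In the ordinary case, $r_i$ defines a point of the character variety with finite orbit. Since $g\geq2$, a theorem of Biswas--Gupta--Mj--Whang \cite{BGMW} says that such a point is the character of a representation $\rho_i$ with finite image. The orbit of $\rho_i$ in $\cX$ is then finite, and \eqref{eq_summand} follows from Theorem~\ref{theorem_restriction} with $Y=\Sigma_{g,1}$.

Let $\cO$ be the union of the orbits of the $\rho_i$, and suppose that $\ker\pi_N$ is not central. Then $K_\rho$ is non-central for every $\rho\in\cO$. This follows from \eqref{eq_upper} when $\rho$ is central, and from Lemma~\ref{lemma_finite} and Proposition~\ref{prop_twist} otherwise. By Lemma~\ref{lemma_orbit}, the group $K_{\cO}\cap G$ is full. By \eqref{eq_summand} and Schur's lemma, it acts through $\pi$ by a scalar on each summand. So $\ker\pi$ contains its commutator subgroup, which is full.
\end{proof}

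\begin{Remark}
Removing the finite order hypothesis from the second case of Theorem~\ref{theorem1} would show that $\pi_N$ is unfaithful. Indeed, $\cS$ is locally free over $Z$ near the torus of diagonal representations, and this torus contains $\cC$. So, for $\phi$ in the Torelli group, the condition $\phi\in K_\rho$ defines a Zariski closed subset of the torus. For $\rho$ outside a countable union of proper closed subsets, every Torelli element of $K_\rho$ therefore lies in $K_{\cC}$.
\end{Remark}

\subsection{Central orbits}

\begin{proof}[Proof of Theorem~\ref{theorem3}]
By \eqref{eq_upper}, it suffices to prove the statement for elements of the normal subgroup $K_{\cC}$. For an essential four-holed sphere $Y$, let $F(Y)$ be its mapping class group modulo the boundary twists. This is the pure braid group on three strands modulo its center, a free group of rank two.

\textit{Step $1$: a class $\phi\in K_{\cC}$ supported in $Y$ is trivial in $F(Y)$.} The multicurve basis shows that $\cS(Y)$ is obtained from the skein algebra of $\Sigma_{0,4}$ by identifying those boundary curves which are isotopic in $\Sigma_{g,1}$. So the representation $r$ of Proposition~\ref{prop_module} descends to $\cS(Y)$.

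The image of $H_1(Y;\mathbb Z/2)$ in $H_1(\Sigma_{g,1};\mathbb Z/2)$ is isotropic, so the quadratic form $w$ is linear on it. Choose a central $\rho$ equal to $(-1)^w$ on this image. By \eqref{eq_trace}, $T_N(\gamma)(\rho)=-2$ for every $\gamma\subset Y$, so $Z(Y)$ acts in $r$ by evaluation at $\rho$. Theorem~\ref{theorem_restriction} gives $r\circ\phi=r$. A pure braid representing $\phi$ therefore has scalar image under $\beta$, and is central by Proposition~\ref{prop_module}.

\textit{Step $2$: reduction to multitwists.} Let $\phi\in K_{\cC}$ be supported as in the statement, and let $Y$ be one of the four-holed spheres. For every $\psi$ supported in $Y$, the commutator $[\phi,\psi]$ lies in $K_{\cC}$ and is supported in $Y$. By Step~1, the restriction of $\phi$ to $Y$ is central in $F(Y)$, hence trivial. So, up to a central element,
\[
\phi=t_{\gamma_1}^{k_1}\cdots t_{\gamma_m}^{k_m},
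\]
where the $\gamma_i$ are disjoint, pairwise non-isotopic, non-peripheral essential curves and the $k_i$ are non-zero.

\textit{Step $3$: $m=0$.} Otherwise, number the curves so that $\gamma_1$ is separating if any of them is. Cut $\Sigma_{g,1}$ along the other curves and consider the component containing $\gamma_1$. It is not a one-holed torus. Indeed $\gamma_1$ would then be non-separating, while the boundary of the torus would be a separating $\gamma_i$, since $g\geq2$. This component therefore contains an essential four-holed sphere $Y$ in which $\gamma_1$ is non-peripheral. Step~2, applied to $Y$ and to annuli around the other curves, shows that $t_{\gamma_1}^{k_1}$ is trivial in $F(Y)$. This is a contradiction.
\end{proof}

\end{document}
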